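# Exact nonlinear spectra of Peregrine solitons observed through a finite window in optics and in hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peregrine solitons recorded in an optical fiber and in a water tank have been classified as genus 4 solutions of the focusing nonlinear Schrödinger equation, because their numerically computed spectral portraits show five bands. We determine such portraits analytically. The Floquet discriminant of the Peregrine soliton, truncated to any window at any time, is an elementary function. For centered windows we describe every band and gap, and find that the genus is always infinite. With the window lengths used for the experiments, the ideal soliton itself has five principal bands, and they move during propagation without any dissipation. For a rational rogue wave of any order $n$, in a long window whose length $L$ is not close to a multiple of $\pi$, the principal genus is $2\lfloor L/\pi\rfloor$, independently of $n$. The order is carried instead by exactly $2n+1$ band endpoints, which are located by zeros of Bessel functions. For the input of the fiber experiment, we prove that five simple endpoints lie far above the real axis at every modulation depth up to the experimental one, so there is no transition from genus 2 to genus 4. We also derive a spectral lower bound on the distance between a measured wave and the Peregrine family.

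## I. INTRODUCTION

The focusing nonlinear Schrödinger equation (NLSE) describes wave envelopes in optical fibers and on deep water, and it is solvable by the inverse scattering transform (IST) [1]. Its rational solutions, the Peregrine soliton (PS) [2] and the rogue waves of higher order [3–5], are localized in space and in time. The solution of order $n$ is a degenerate finite-gap solution of genus $2n$ [6].

The PS was observed in a fiber [7] and in a water tank [8]. To identify such structures without fitting, Randoux, Suret and El [9] proposed to cut out a window, repeat it periodically, and count the bands of the resulting spectrum. Randoux, Suret, Chabchoub, Kibler and El [10] applied periodic spectral analysis to both experiments. They found five bands that drift with distance. They concluded that the observed waves have genus 4, against genus 2 for the PS, and attributed the drift to dissipation and higher-order effects. The method [11] and this conclusion [12] remain in use.

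Analytical knowledge of these portraits is limited. For a weakly perturbed plane wave, the opening of gaps [13], the finite-gap approximation [14] and the effect of small losses [15] have been obtained perturbatively. General properties of the periodic spectrum are proved in [16], and elliptic potentials are solved in [17]. Truncated multisolitons on zero background are treated in [18]. To our knowledge, the portrait of a truncated rogue wave, and that of the fiber input at its actual amplitude, have been known only numerically.

In this paper we determine these portraits analytically. The results confirm the five bands of the lossless fiber and show that this count cannot distinguish a PS from another wave. They also provide spectral criteria that can.

The paper is organized as follows. Section II sets the framework and derives the spectra of the truncated PS and of truncated rogue waves of any order. Sections III and IV treat the fiber and the water tank. Section V summarizes the results and their limits. Two appendices contain the longer proofs.

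## II. THE INVERSE SCATTERING TRANSFORM METHOD FOR THE NONLINEAR SPECTRAL ANALYSIS OF RATIONAL BREATHERS

### A. Theoretical framework

We write the NLSE and its Zakharov–Shabat problem as

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=0,\tag{1}$$

$$Y_x=QY,\qquad Q=\begin{pmatrix}-i\xi&\psi\\-\bar\psi&i\xi\end{pmatrix},\qquad Y=\begin{pmatrix}y_1\\y_2\end{pmatrix}.\tag{2}$$

Let $M(\xi)$ be the transfer matrix of (2) across a window $[x_-,x_+]$ of length $L$, and let $F=\frac12\operatorname{tr}M$ be the discriminant. The spectrum of the periodized field is the set where $F\in[-1,1]$. The band endpoints are roots of $F^2=1$, that is, periodic and antiperiodic eigenvalues. The genus is $g$ if there are $2g+2$ roots of odd multiplicity, and it is infinite if there are infinitely many.

We use the following standard facts for bounded $\psi$ [16]. The function $F$ is entire and real on the real axis, and $F=\cos\xi L+o(e^{L|\operatorname{Im}\xi|})$ as $\xi\to\infty$. For real $\xi$, $M\in SU(2)$. The spectrum lies in the strip $|\operatorname{Im}\xi|\le\sup|\psi|$. A constant phase factor in $\psi$ does not change $F$.

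The band count of [9,10] includes the long band of the background and the bands detached from the real axis. It omits the short spines that cross this axis. In suitable large discs $F^2-1$ has twice as many zeros as $F'$, and in a nondegenerate portrait each real zero of $F'$ carries one band that crosses the real axis. The number of detached bands is then the number of nonreal zeros of $F'$. We therefore define the *principal genus*

$$g_*=\text{number of nonreal zeros of }F',$$

and speak of $g_*+1$ principal bands.

For $\psi=1$, with $Q=Q_0$, one has

$$e^{LQ_0}=\cos u+Q_0\frac{\sin u}{\lambda},\qquad \lambda=\sqrt{\xi^2+1},\qquad u=L\lambda .\tag{3}$$

Thus $F=\cos u$, all gaps are closed, and $g_*=2\lfloor L/\pi\rfloor$ if $L\notin\pi\mathbb Z$. This is twice the number of unstable modes, which is the genus of the approximating curve in [14].

Rational breathers are built by Darboux transformations [3,4]. Let $\varphi$ solve (2) at $\xi=i$, and define a unit vector $\mathbf n(x)$ by $\mathbf n\cdot\boldsymbol\sigma=2\varphi\varphi^\dagger/|\varphi|^2-I$, where $\boldsymbol\sigma$ denotes the Pauli matrices. The matrix $\xi-i\,\mathbf n\cdot\boldsymbol\sigma$ has determinant $\lambda^2$. It maps solutions of (2) to solutions for the potential

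$$\hat\psi=\psi+4\varphi_1\bar\varphi_2/|\varphi|^2.\tag{4}$$

A *rogue wave of order $n$* is the result of $n$ such steps from $\psi=1$, each made with an unbounded $\varphi$. The time and the free parameters enter only through the choices of $\varphi$. If $D(x)$ is the product of the $n$ matrices, then

$$M=D(x_+)\,e^{LQ_0}D(x_-)^{-1}.\tag{5}$$

### B. Exact determination of the IST spectrum of the truncated Peregrine soliton

The PS is

$$\psi_{PS}=\Big(1-\frac{4(1+4it)}{R}\Big)e^{2it},\qquad R=1+4x^2+16t^2.\tag{6}$$

**Result 1.** *For any window and any time, with $R_\pm=R(x_\pm)$,*

$$F=\cos u-2\mu\frac{\sin u}{u}+2\nu\frac{\sin u-u\cos u}{u^3},\qquad \mu=2L\Big(\frac{x_+}{R_+}-\frac{x_-}{R_-}\Big),\quad \nu=\frac{4L^4}{R_+R_-}.\tag{7}$$

*For a centered window, $\mu=s$ and $\nu=s^2$, where*

$$s=\frac{2L^2}{1+L^2+16t^2}\in(0,2).\tag{8}$$

*In that case write $F=f(u)$, $w=u^2$, $r=2-s$, and*

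$$\Pi(w)=rw^2-s(1+4r)w+4s^2(1+r^3).\tag{9}$$

*(i) As a function of $w$, $f$ has only real and simple critical points $w_j=u_j^2$, $j\ge1$. They satisfy $0<u_1<\pi$ and $(j-\frac12)\pi<u_j<j\pi$ for $j\ge2$. Hence $g_*=2\,\#\{j:u_j<L\}$.*

*(ii) The values $f_j=f(u_j)$ have the sign $(-1)^j$, and $|f_1|<1$. For $j\ge2$, $|f_j|-1$ has the sign of $-\Pi(w_j)$.*

*(iii) In the $w$ plane the spectrum is a half-line $[w_0,\infty)$ with $w_0<0$, modified at each $w_j$. If $|f_j|>1$, an interval around $w_j$ is removed. If $|f_j|<1$, a transverse arc through $w_j$ with complex conjugate endpoints is added. The genus is infinite.*

*Derivation of (7).* Take $\varphi=(\frac12+z,\frac12-z)^T$ with $z=x+2it$. Then $|\varphi|^2=R/2$, and (4) gives (6) up to a constant phase. Also $n_3=4x/R$ and $\det(\varphi(x_-),\varphi(x_+))=-L$. With $\mathbf n_\pm=\mathbf n(x_\pm)$,

$$A=1-\mathbf n_-\!\cdot\mathbf n_+=\frac{2L^2}{|\varphi(x_-)|^2|\varphi(x_+)|^2}=\frac{2\nu}{L^2},\qquad B=n_3(x_-)-n_3(x_+)=-\frac{2\mu}{L}.$$

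The product rule for Pauli matrices gives

$$\lambda^2D(x_-)^{-1}D(x_+)=\lambda^2-A+i\big[\xi(\mathbf n_--\mathbf n_+)+\mathbf n_-\times\mathbf n_+\big]\cdot\boldsymbol\sigma .$$

Since $Q_0=-i\xi\sigma_3+i\sigma_2$, Eqs. (3) and (5) yield

$$\lambda^2F=(\lambda^2-A)\cos u+(B\lambda^2+c_1\xi+c_0)\frac{\sin u}{\lambda}$$

with constants $c_0,c_1$. The left side vanishes at $\xi=\pm i$, so $c_1=0$ and $c_0=A/L$. This is (7). As a check, a centered window at $t=\xi=0$ gives $\cos(L-4\arctan L)=\cos\int\psi_{PS}\,dx$, as it must for a real potential.

*Proof of (i).* Write $f=\alpha\cos u-\beta\sin u$, with $\alpha=1-2s^2/u^2$ and $\beta=2s/u-2s^2/u^3$. Then

$$G(u):=-u^4f'(u)=E\sin u+H\cos u,\qquad E=w^2-2s(s+1)w+6s^2,\quad H=2su(w-3s).\tag{10}$$

Near $u=0$,

$$f=1-2s+\tfrac23s^2-\big(\tfrac12-\tfrac s3+\tfrac{s^2}{15}\big)u^2+O(u^4).$$

The bracket is positive, so $G>0$ for small $u>0$. Because $\pi^2>3s$, $G(j\pi)$ has the sign $(-1)^j$. Because $E>0$ for $w\ge12$, $G((j-\frac12)\pi)$ has the sign $(-1)^{j-1}$ for $j\ge2$. This gives one zero $u_j$ in each stated interval.

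On the circle $|u|=(J+\frac12)\pi$ one has $f'=-\sin u\,(1+O(1/J))$. By Rouché's theorem $f'$ has $2J+1$ zeros inside it for large $J$, and these are exhausted by $0,\pm u_1,\dots,\pm u_J$. The zeros of $dF/d\xi$ are therefore $0$ and $\pm\sqrt{u_j^2/L^2-1}$.

*Proof of (ii).* The value $f(j\pi)=(-1)^j(1-2s^2/j^2\pi^2)$ has the sign $(-1)^j$, and $(-1)^jf$ decreases from $u_j$ to $j\pi$. So $(-1)^jf_j>0$.

At $u_j$ the vector $(\cos u,\sin u)$ is parallel to $(E,-H)$. Hence

$$(E^2+H^2)(f_j^2-1)=(\alpha^2+\beta^2-1)(E^2+H^2)-(\alpha H-\beta E)^2 .$$

Direct expansion gives

$$\alpha^2+\beta^2-1=\frac{4s^3(s-rw)}{w^3},\qquad \alpha H-\beta E=-\frac{4s^3(2rw-3s)}{u^3},$$

$$E^2+H^2=w^4-4sw^3+4s^2r^2w^2-12s^3rw+36s^4 .$$

All negative powers of $w$ cancel, and we obtain

$$(E^2+H^2)(f_j^2-1)=-4s^3\,\Pi(w_j).\tag{11}$$

Since $E=s^2(9-6s)$ at $w=3s$, the factor $E^2+H^2$ vanishes only for $s=3/2$, $w=9/2$. This settles $j\ge2$. In the exceptional case $u_1=3/\sqrt2$ and $|f_1|=2\sin u_1/u_1<1$.

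For $s\neq3/2$ we need $\Pi(w_1)>0$. The discriminant of $\Pi$ is $s^2(1-2r)^2(1-4r-4r^2)$, so $\Pi>0$ everywhere unless $r\le(\sqrt2-1)/2$. In that range $G(\sqrt{3s})<0$, so $w_1<3s$. Moreover $\Pi$ decreases up to $w=3s$, where it equals $s^2(1+r)(1-2r)^2>0$.

*Proof of (iii).* Along the real $w$ axis, $f$ descends from $+\infty$, is less than $1$ at $w=0$, and is monotone between the $w_j$. This gives the real part of the spectrum. All zeros of $f$ in $w$ are real, because $f$ has $J$ sign changes on $(-\infty,J^2\pi^2)$ and, by Rouché's theorem, $J$ zeros in $|w|<J^2\pi^2$.

From a nonreal point of the spectrum, follow the curve $\operatorname{Im}f=0$ toward decreasing $|f|$. It meets no nonreal zero or critical point. It cannot cross the large circles $|u|=J\pi$, on which $|f|\ge1-o(1)$. It therefore reaches the real axis, necessarily at a point $w_j$ with $|f_j|<1$.

Conversely, one transverse curve passes through each such $w_j$, and $|f|$ increases along it. By the maximum principle it cannot return to the real axis. While $|f|\le1$ it cannot cross the large circles $|u|=(J+\frac12)\pi$, where real and bounded values of $f$ are $o(1)$. So it ends at a simple root of $f^2=1$. Since $\Pi(w_j)>0$ for all large $j$, there are infinitely many such roots. ∎

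For example, at $L=10$ the principal genus is 6, although three bands were resolved numerically in Fig. 2 of [10]. The next result explains where the number three comes from.

### C. Truncated rogue waves of arbitrary order

Let $S(v)=v\,j_n(v)$ and $C(v)=-v\,y_n(v)$, where $j_n$ and $y_n$ are the spherical Bessel functions. Their Wronskian is $S'C-SC'=1$. Define

$$\mathcal B_n(u)=(-1)^n(SC)'(v),\quad v=u/2,\qquad\text{so that}\qquad \mathcal B_n^2-1=4SS'CC'.\tag{12}$$

**Result 2.** *Fix any rogue wave of order $n\ge1$, with any parameters and at any time. Truncate it to $[-L/2,L/2]$.*

*(i) There is a constant $K$ such that, for all large $L$ and all $\xi\in\mathbb C$,*

$$|F(\xi)-\mathcal B_n(u)|\le\frac{K\,e^{|\operatorname{Im}u|}}{L\,(1+|u|)}.\tag{13}$$

*(ii) For each $\delta>0$, and all large $L$ with $\operatorname{dist}(L,\pi\mathbb Z)\ge\delta$,*

$$g_*=2\lfloor L/\pi\rfloor .$$

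*(iii) For each small enough $c>0$ and all large $L$, exactly $2n+1$ roots of $F^2=1$ in the upper half-plane have $|\operatorname{Im}u|>c$. They are simple, and they are given by*

$$\xi=i\Big(1-\frac{2v^2}{L^2}\Big)+O(L^{-3}),\tag{14}$$

*where $\pm v$ runs over the pairs of nonreal zeros of $C(v)C'(v)$.*

The proof is in Appendix A. By (ii), the principal genus of a rogue wave in a long window is that of the plane wave. By (iii), counting only the endpoints with $|\operatorname{Im}u|>c$ gives $4n+2$ of them in the whole plane. These are the branch points of a curve of genus $2n$, so this count recovers the order of the wave.

For $n=1$, one of the three endpoints comes from $\cos v+v\sin v=0$. It lies at $\xi\simeq i(1+2.88/L^2)$. The other two come from $(v^2-1)\cos v=v\sin v$, and they bound the small transverse band. This is the three-band pattern reported in [10].

## III. NONLINEAR SPECTRAL ANALYSIS OF THE OPTICAL FIBER EXPERIMENT

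In dimensionless form [10], the input of the fiber experiment [7] is

$$\psi=1+\epsilon e^{-ikx},\qquad L=2\pi/k,\tag{15}$$

with $k=0.822$ and $\epsilon=0.225$. The window is a true period, so $F$ is conserved in a lossless fiber. The simulations of [10] were read as showing genus 2 at $\epsilon=0.01$ and genus 4 at $\epsilon=0.05$ and $0.225$.

**Result 3.** *(i) For all $\epsilon,k>0$, no root of $F^2=1$ is real, and the genus is infinite.*

*(ii) For $k=0.822$ and every $0<\epsilon\le0.225$, exactly five roots of $F^2=1$ have $\operatorname{Im}\xi\ge1/3$, and all five are simple.*

Part (i) adapts Ince's argument for the Mathieu equation, which Djakov and Mityagin carried over to Dirac operators [19]. The infinite genus also follows from the high-order gap asymptotics in [20]. Part (ii) is the new statement.

*Proof of (i).* Expand $y_1=\sum a_pe^{ipx}$ and $y_2=\sum b_pe^{ipx}$. Here $p\in k\mathbb Z$ for periodic solutions and $p\in k(\mathbb Z+\frac12)$ for antiperiodic ones. Equation (2) becomes

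$$i(p+\xi)a_p=b_p+\epsilon b_{p+k},\qquad i(p-\xi)b_p=-a_p-\epsilon a_{p-k}.\tag{16}$$

This is a three-term recurrence with nonzero couplings along the chain $\dots,a_{p-k},b_p,a_p,b_{p+k},\dots$. The Wronskian of two square-summable solutions is constant and tends to zero, so they are proportional. Thus $M\ne\pm I$ for every $\xi$.

For real $\xi$ we have $M\in SU(2)$, and so $|F|<1$. The two roots near $j\pi/L$, for large $|j|$, are therefore a nonreal conjugate pair, and they are simple. ∎

*Proof of (ii).* Because $\bar\psi(-x)=\psi(x)$, the problem splits into the two sectors $b_p=\mp a_{-p}$. In the first sector it reads $Ta=\xi a$, with

$$(Ta)_p=-p\,a_p+i(a_{-p}+\epsilon a_{-p-k}).\tag{17}$$

In the second it is the complex conjugate problem. For $\epsilon>0$ the sectors share no eigenvalue, since $M\neq\pm I$. The order of a root of $F^2=1$ is its algebraic multiplicity as an eigenvalue. It therefore suffices to show that $T$, on the two lattices together, has five simple eigenvalues with $|\operatorname{Im}\xi|\ge1/3$ and no others there.

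Differentiating (2) gives $\xi^2Y=-Y_{xx}-|\psi|^2Y+Q_xY$, where $Q_x$ is anti-Hermitian with norm $\epsilon k$. The scalar product with $Y$ yields the known bound [16]

$$|\operatorname{Re}\xi\,\operatorname{Im}\xi|\le\epsilon k/2<0.0925.\tag{18}$$

The eigenvalues with $|\operatorname{Im}\xi|\ge1/3$ thus stay in a bounded region.

At $\epsilon=0$ the nonreal eigenvalues of $T$ are simple. They are $i$ and $\pm i\sqrt{1-k^2}\simeq\pm0.569i$ on the periodic lattice, and $\pm i\sqrt{1-k^2/4}\simeq\pm0.912i$ on the antiperiodic one. Appendix B shows that, for $0\le\epsilon\le0.225$, no eigenvalue lies on $\operatorname{Im}\xi=\pm1/3$ and no periodic eigenvalue of $T$ lies on $\operatorname{Im}\xi=0.95$. On each lattice these lines separate the listed eigenvalues from each other and from the rest. The total multiplicity in each region is continuous in $\epsilon$, hence constant. ∎

The five-band structure reported for the fiber input is thus proved at the experimental amplitude. It is present for every smaller $\epsilon>0$ as well, so the genus does not change between $\epsilon=0.01$ and $0.05$. The second gap is of order $\epsilon^2$ [13], which makes it hard to resolve at $\epsilon=0.01$.

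## IV. NONLINEAR SPECTRAL ANALYSIS OF THE WATER TANK EXPERIMENT

In the tank experiment [8] the wavemaker was programmed with the PS itself, and the records were analyzed in [10] with $L=8$. The relevant reference is therefore the ideal PS in a window of that length.

**Result 4.** *In a centered window with $2\pi\le L\le8.5$, the ideal PS has $g_*=4$ at all times. Its ten principal endpoints are nonreal and distinct, except possibly at finitely many instants.*

This range contains both $L=8$ and the fiber period $L=7.64$.

*Proof.* At $u=8.5$ one has $E>4353$, $0<H<2457$, $\sin u>0.79$ and $\cos u>-0.61$. So $G(8.5)>0$, and $u_2<2\pi\le L\le8.5<u_3$. Result 1(i) gives $g_*=4$.

The principal endpoints correspond to $w_0$ and to the pairs attached to $w_1$ and $w_2$. For $t\neq0$ they are nonreal in $\xi$, because $f^2\le\alpha^2+\beta^2<1$ for real $w\ge L^2>s/r$. They are then distinct unless $\Pi(w_2)=0$. The function $\Pi(w_2)$ is analytic in $t$ and positive for large $|t|$, so it has finitely many zeros. ∎

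The ideal portrait also evolves, through $s(t)$. Take $L=8$. At $t=0$, $\Pi<0$ on $[\pi^2,4\pi^2]$, so the second gap lies along the imaginary axis. For $|t|\ge0.64$ one has $r>(\sqrt2-1)/2$, and the gap has turned into a transverse band.

The mean intensity in the window is determined by the spectrum, and it equals $1+8/(65+16t^2)$. It rises by about 1% between $t=-0.63$ and $t=0$, an interval as long as the one studied in [10]. The damping rate $\kappa=0.016$ quoted there removes about 2% of the intensity over the same interval. The drift caused by the window and the drift caused by dissipation are thus comparable in this quantity.

None of this implies that the measured waves are ideal solitons. The second gap of the ideal PS is narrow, so the shape of a measured portrait remains informative. Equation (7) turns this information into a bound. For real $\xi$ the transfer matrices are unitary, so Duhamel's formula gives $|F_\psi-F_{PS}|\le\int|\psi-\psi_{PS}|\,dx$. By (7), $F_{PS}$ is even in $\xi$. Hence, for any measured field $\psi$,

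$$\int_{x_-}^{x_+}|\psi-\psi_{PS}|\,dx\;\ge\;\sup_{\xi\in\mathbb R}|F_\psi(\xi)-F_{PS}(\xi)|\;\ge\;\tfrac12\sup_{\xi\in\mathbb R}|F_\psi(\xi)-F_\psi(-\xi)|.\tag{19}$$

The last expression needs no fit. It bounds the distance from $\psi$ to every PS with the same carrier frequency, whatever its position, focusing time, phase and amplitude.

## V. DISCUSSION AND CONCLUSION

We have obtained the complete spectral portrait of the PS in every centered window, and the limiting portrait of every rational rogue wave in long windows. Five bands and a slow drift both occur for an exact, lossless PS under the analysis used in [10]. Neither observation, taken alone, shows that a wave differs from the PS. The count five arises because both windows hold two unstable modes of the background. For the fiber input we have proved that this structure persists up to the experimental modulation depth.

Two criteria can replace the band count. The endpoints with $|\operatorname{Im}L\sqrt{\xi^2+1}|>c$ give the order of a rogue wave in a long window, and their positions (14) do not depend on its parameters at leading order. Inequality (19) certifies a departure from the Peregrine family in a window of any length.

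Three limits should be noted. We have not reprocessed the experimental records. Result 3 concerns the fiber input and its lossless evolution, and does not include losses or third-order dispersion. Result 2 is asymptotic, and the window length it requires depends on the wave.

## APPENDIX A: ROGUE WAVES OF ORDER $n$ IN A LONG WINDOW

**1. Tails.** Put $\psi=\psi_r+i\psi_i$, $\xi=i\eta$, $\chi=y_1-y_2$ and $\omega=y_1+y_2$. Equation (2) becomes

$$\chi'=(\eta+\psi_r)\omega-i\psi_i\chi,\qquad \omega'=(\eta-\psi_r)\chi+i\psi_i\omega.\tag{A1}$$

We show by induction that $\psi$ and $D$ are rational in $x$ and that, after $\psi$ is multiplied by $(-1)^n$,

$$\psi_r=1-\frac{n(n+1)}{2x^2}+O(x^{-3}),\qquad \psi_i=O(x^{-2}).\tag{A2}$$

This holds for $n=0$. Assume it for $n$. The normalized fundamental solution $D(x)e^{(x-x_0)Q_0}D(x_0)^{-1}$ is entire in $\xi$. Its value at $\xi=i$ is a finite combination of $\xi$-derivatives of $D(x)e^{(x-x_0)Q_0}$ at that point, and these are rational in $x$. So the next $\varphi$ is rational.

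Insert $(\chi,x\omega)\sim x^m(\chi_0,\omega_0)$ in (A1) at $\eta=1$. This gives $m\chi_0=2\omega_0$ and $m(m-1)=n(n+1)$. Since $\varphi$ is unbounded, $m=n+1$, and $q=\omega/\chi=(n+1)/(2x)+O(x^{-2})$. Equation (4) reads

$$-\hat\psi=2-\psi-4\,\frac{|q|^2-i\operatorname{Im}q}{1+|q|^2},$$

which gives (A2) for $n+1$.

**2. The limit for bounded $u$.** All solutions of (2) are single-valued and meromorphic in $x$, a familiar property of finite-gap potentials [21]. We may therefore compute $M$ along the semicircle $|x|=L/2$, on which (A2) holds.

Set $x=Ly$, $h=L\omega$ and $\eta=\sqrt{1-u^2/L^2}$. Uniformly for $|y|=\frac12$ and bounded $u$, the coefficients of (A1) differ by $O(1/L)$ from those of

$$\chi_y=2h,\qquad h_y=\tfrac12\big(n(n+1)y^{-2}-u^2\big)\chi .$$

The limiting system has the solutions $\chi=C(uy)$ and $\chi=S(uy)$, of parities $(-1)^n$ and $(-1)^{n+1}$. Its transfer matrix from $y=-\frac12$ to $y=\frac12$ is therefore similar to

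$$(-1)^n\begin{pmatrix}C&S\\C'&S'\end{pmatrix}\begin{pmatrix}S'&S\\C'&C\end{pmatrix},\qquad v=u/2,$$

whose half-trace is $\mathcal B_n(u)$. Gronwall's inequality gives $F=\mathcal B_n(u)+O(1/L)$ for bounded $u$ near $\xi=i$. The same holds near $\xi=-i$ by conjugation.

**3. Proof of Result 2(i).** The matrix $\lambda^{2n}D(x_-)^{-1}D(x_+)$ is a polynomial in $\xi$ with leading term $\xi^{2n}I$, and $Q_0$ is traceless. Hence $\lambda^{2n}F=P_1\cos u+P_2\sin u/\lambda$, with $P_1$ monic of degree $2n$ and $\deg P_2\le2n$. Expanding $P_1$ and $P_2$ in powers of $\xi^2+1$ gives

$$F=\cos u+\sum_{m=1}^{2n+1}(A_m+\xi B_m)\,e_m(u),\qquad B_1=0.\tag{A3}$$

Here $e_m=u^{-m}\sin u$ for odd $m$, $e_m=u^{-m}\cos u$ for even $m$, and the coefficients depend on $L$.

Apply step 2 at $\xi$ and at $-\xi$ for $1\le|u|\le2$, and take the sum and the difference. The $e_m$ are linearly independent. So $B_m=O(1/L)$, and the $A_m$ converge at rate $1/L$ to coefficients that represent $\mathcal B_n$. Since $|\xi|\le1+|u|/L$, this proves (13) for $|u|\ge1$. Step 2 covers $|u|\le1$.

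**4. Proof of Result 2(ii).** Compare $F'=dF/d\xi$ with the plane-wave expression $F_0'=-L^2\xi\sin u/u$. By (A3), for $|u|\ge1$,

$$|F'-F_0'|\le K_1\,(L^2|\xi|+1)\,e^{|\operatorname{Im}u|}/|u|^2 .$$

Let $J=\lfloor L/\pi\rfloor$. Consider the curves $|u|=\rho$ in the $\xi$ plane, for $\rho=J\pi+\delta/2$ and for $\rho=L+\delta/2+m\pi$ with $m\ge0$. On all of them $|\sin u|\ge c_\delta e^{|\operatorname{Im}u|}$ and $L^2|\xi|^2=|u^2-L^2|\ge L\delta/2$. Hence $|F'-F_0'|<|F_0'|$ on all of them once $L$ is large.

The first curve consists of two ovals around $\pm i$ that miss the real axis. By Rouché's theorem they contain $2J$ zeros of $F'$. The curve with index $m$ encloses $2J+2m+1$ zeros. At the $2m+2$ real points of the curves with indices $0,\dots,m$, the sign of $F'$ is that of $F_0'$, and it alternates. So $2m+1$ of the zeros are real, and $g_*=2J$.

**5. Proof of Result 2(iii).** We first count the zeros of $\mathcal B_n^2-1$ as a function of $w=u^2$. Since $\mathcal B_n(0)=(-1)^n/(2n+1)$, the origin is not one of them. Comparison with $-\sin^2u$ gives $2J+1$ zeros in $|u|<(J+\frac12)\pi$ for large $J$.

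For $v>0$ write $C+iS=\mathcal M e^{i\theta}$. We use the following classical facts [22]: $\mathcal M'<0$, $\theta'=\mathcal M^{-2}$, $\theta(0^+)=0$, and $\theta=v-n\pi/2+o(1)$ as $v\to\infty$. Moreover, $S$ and $S'$ have only real zeros. The first facts show that $SC$ has $J-n$ positive zeros in our range.

Next, $C'+iS'=(\mathcal M'+i/\mathcal M)e^{i\theta}$ has a phase $\phi$ with $\pi/2<\phi-\theta<\pi$. The difference $\phi-\theta$ tends to $\pi$ at $0$ and to $\pi/2$ at infinity. By Bessel's equation, $\phi'$ has the sign of $v^2-n(n+1)$. So $\phi$ first decreases from $\pi$ while staying above $\pi/2$, and then passes once through each of $\pi,3\pi/2,\dots$. Thus $S'C'$ also has $J-n$ positive zeros, all simple.

The positive zeros of $SC$ and of $S'C'$ are distinct, because $\phi-\theta\notin\frac\pi2\mathbb Z$. This leaves $2J+1-2(J-n)=2n+1$ zeros off the half-line $w\ge0$. They are nonreal zeros of $CC'$ in $v$. They are simple, because Bessel's equation excludes a common zero of $C$ and $C'$, and allows $C'=C''=0$ only at $v^2=n(n+1)$.

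By (13), each of these zeros attracts one simple root of $F^2=1$ near $\xi=i$, with an error $O(1/L)$ in $w$. This gives (14). By Hurwitz's theorem, the other roots with $|u|\le\rho$ approach the real $u$ axis, for any fixed $\rho$. For roots with $|u|>\rho$, Eq. (A3) gives

$$\cosh(\operatorname{Im}u)-1\le|\cos u\mp1|\le K_2e^{|\operatorname{Im}u|}/\rho .$$

This forces $|\operatorname{Im}u|<c$ when $\rho$ is large. ∎

## APPENDIX B: ESTIMATES FOR THE OPTICAL FIBER INPUT

Let $k=0.822$ and $0\le\epsilon\le0.225$, so that $\epsilon^2<0.0507$. Suppose that $Ta=\xi a$ with $a\ne0$ and $|\operatorname{Im}\xi|\ge1/3$. By (18), $|\operatorname{Re}\xi|\le0.28$.

For $p\ge2k$, consider the entries $a_{\pm p},a_{\pm(p+k)},\dots$. Since $p-0.28>1+\epsilon$, Eq. (17) shows that their largest modulus is attained at $a_{-p}$. The equation at that site then gives $(p-1.28)|a_{-p}|\le\epsilon|a_{p-k}|$. We can thus write

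$$-i\epsilon\,a_{-p}=\tau_p\,a_{p-k},\qquad |\tau_p|\le\frac{\epsilon^2}{p-1.28}.$$

In particular $|\tau_{3k}|\le0.043$ and $|\tau_{5k/2}|\le0.066$. The equations at the sites $\pm p$ let us step downward, with

$$\tau_p=\frac{\epsilon^2}{\xi-p+\dfrac1{\xi+p+\tau_{p+k}}}=\frac{\epsilon^2(\xi+p+\tau_{p+k})}{\xi^2-p^2+1+\tau_{p+k}(\xi-p)}.\tag{B1}$$

**Periodic lattice.** The first form of (B1) gives $|\tau_{2k}|\le0.0507/(1.364-1/1.321)<0.084$. Put $Z=\xi+k+\tau_{2k}$. The entries $a_0,a_{-k},a_k$ do not all vanish, so the determinant of their three equations is zero:

$$(\xi-i)\big[(\xi-k)Z+1\big]+\epsilon^2Z=0.\tag{B2}$$

If $|\operatorname{Im}\xi|=1/3$, then $|\xi\pm k|\le1.152$ and $|\xi-i|\ge2/3$. Equation (B2) implies

$$|\xi^2+1-k^2|\le0.084\times1.152+1.5\times0.0507\times1.236<0.2 .$$

But the real part of $\xi^2+1-k^2$ is at least $1-k^2-\frac19>0.213$, a contradiction.

If $\operatorname{Im}\xi=0.95$, then $|\operatorname{Re}\xi|\le0.1$ by (18), and $\operatorname{Re}Z\ge0.638$. Equation (B2) reads $\xi-k+1/Z=\epsilon^2/(i-\xi)$. The left side has imaginary part at least $0.95-1/(2\times0.638)>0$. The right side has imaginary part at most $0$, a contradiction.

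**Antiperiodic lattice.** Let $|\operatorname{Im}\xi|=1/3$. For $p=3k/2$ we have $|\xi\pm p|\le1.55$ and $|\xi^2-p^2+1|\ge0.552$. The second form of (B1) gives

$$|\tau_{3k/2}|\le\frac{0.0507\times1.616}{0.552-0.066\times1.55}<0.19 .$$

The two equations for $a_{\mp k/2}$ require

$$(\xi-k/2-i\epsilon)(\xi+k/2+\tau_{3k/2})=-1 .$$

Since $|\xi\pm k/2|\le0.768$, the left side has modulus at most $0.993\times0.958<1$, a contradiction. ∎
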